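\documentclass[reqno,11pt]{amsart}
\usepackage{esint,amsmath,amssymb,amsfonts}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\usepackage[left=1.2in,right=1.2in,bottom=1.5in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A short proof of Lipschitz and $W^{1,p}$ estimates]
{A short proof of uniform regularity for degenerate elliptic equations in perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the uniform weighted Lipschitz and $W^{1,p}$ estimates of Shen and Zhuge for degenerate elliptic equations in periodically perforated domains. The $W^{1,p}$ estimate comes from the test function $|w|^{p-2}w$ and a duality argument. The Lipschitz estimate then follows by the maximum principle. Neither excess decay nor a real-variable argument is needed.
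\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and $0<\e<1$. The subject of this note is the operator
\[
\cL_\e=-\dv(\phi_\e^2A_\e\nabla)
\]
in a periodically perforated domain, with a weight $\phi_\e$ that vanishes on the holes. A subscript $\e$ on a periodic function means evaluation at $x/\e$. This operator appears when a Dirichlet eigenfunction of a perforated domain is divided by the principal eigenfunction of the cell \cite{V81,OSY92}. Shen and Zhuge \cite{SZ} proved weighted Lipschitz and $W^{1,p}$ estimates for $\cL_\e$ that are uniform in $\e$. Our purpose is to prove the same estimates more simply.

We first fix the geometry. Let $Y=(-1/2,1/2)^d$. Let $T\subset Y$ be the union of the closures of finitely many open sets with smooth connected boundaries, lying at distance at least $c_0>0$ from one another and from $\partial Y$. Given a bounded domain $\Omega$, put
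\[
T_\e=\e(T+\Z^d),\qquad \Omega_\e=\Omega\setminus T_\e .
\]
The components of $T_\e$ are called holes. They are required to stay away from $\partial\Omega$:
\begin{equation}\label{H}
\dist(\partial\Omega,T_\e)\ge c_0\e .
\end{equation}
(In \cite{SZ} the condition is displayed without the factor $\e$. The weaker form \eqref{H} is the one used there; see the proof of \cite[Theorem 3.4]{SZ}.)

The coefficients are $Y$-periodic. The matrix $A$ is symmetric, H\"older continuous and uniformly elliptic. The weight $\phi$ belongs to $C^{1,\alpha}(Y\setminus T)$ and, for some $p_0>d$,
\begin{equation}\label{phi}
\phi\approx\dist(\cdot,T)\ \text{ in }Y,\qquad V:=-\dv(A\nabla\phi)\in L^{p_0}(Y\setminus T).
\end{equation}

Under these assumptions we prove the two main theorems of \cite{SZ}. Throughout, constants are independent of $\e$.

\begin{theorem}\label{thm1}
Let $u_\e$ be the weak solution of $\cL_\e u_\e=\phi_\e f$ in $\Omega_\e$ with $u_\e=0$ on $\partial\Omega$.
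\begin{itemize}
\item[(i)] For a $C^{1,\alpha}$ domain $\Omega$ and $p>d$,
\[
\|\phi_\e\nabla u_\e\|_{L^\infty(\Omega_\e)}\le C\|f\|_{L^p(\Omega_\e)}.
\]
\item[(ii)] For a $C^1$ or convex domain $\Omega$, $1<p<d$ and $\frac1{p^*}=\frac1p-\frac1d$,
\[
\|\phi_\e\nabla u_\e\|_{L^{p^*}(\Omega_\e)}\le C\|f\|_{L^p(\Omega_\e)}.
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm2}
Let $\Omega$ be $C^1$ or convex and $1<p<\infty$. The weak solution of $\cL_\e u_\e=\dv(\phi_\e f)+F$ in $\Omega_\e$ with $u_\e=0$ on $\partial\Omega$ satisfies
\[
\|\phi_\e\nabla u_\e\|_{L^p(\Omega_\e)}\le C\big\{\|f\|_{L^p(\Omega_\e)}+\|F\|_{L^p(\Omega_\e)}\big\}.
\]
\end{theorem}

No condition is imposed on the boundaries of the holes. For data outside the energy class, existence and uniqueness are part of what we prove; see Theorem \ref{thm.iso}.

The proof in \cite{SZ} uses Moser iteration and a real-variable argument below the scale $\e$. Above that scale it derives a convergence rate from harmonic extensions and nontangential maximal functions. The rate is then fed into interior and boundary excess decay iterations, following \cite{AS16,S17}, and into a second real-variable argument, following \cite{CP98,S18}. For uniformly elliptic operators such estimates go back to the compactness method of Avellaneda and Lin \cite{AL87,AL91}. Convergence rates for $\cL_\e$ with small holes were later studied in \cite{SZ2}.

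We use none of these tools. The main observation is that, for $p>2$, testing the equation $\cL_\e w=\dv(\phi_\e g)$ once with $|w|^{p-2}w$ upgrades the estimate in a single cell to
\begin{equation}\label{key}
\|\phi_\e\nabla w\|_p^p\le C\|g\|_p^p+C\|g\|_p^2\big(\e^{-1}\|w\|_p\big)^{p-2}.
\end{equation}
If $w$ is a homogenization error on a torus, duality bounds $\e^{-1}\|w\|_p$ by $C\|g\|_p+C\|\phi_\e\nabla w\|_p$. Since $p-2<p$, the estimate closes, however large the constants are. Passing from the torus to $\Omega$ creates a source within distance $C\e$ of $\partial\Omega$, and the same test function controls it. This proves Theorem \ref{thm2}. The maximum principle then shows that $u_\e$ is within $C\e$ of a Lipschitz function in every cell, which gives Theorem \ref{thm1}(i).

Several ingredients are borrowed. The substitution $U=\phi u$ and the use of Hardy's inequality for the weighted spaces are in \cite{SZ}; the former goes back to \cite{V81}. Lemma \ref{lem.P} is a case of the inequality of Boas and Straube \cite{BS88}. Correctors, flux correctors and Steklov averages are standard \cite{BLP78,ZP05,S18}, as is duality for error estimates \cite{G06,Su13}. Power test functions are Moser's \cite{M60}, and \eqref{key} is a relative of the multiplicative inequalities of Coulhon and Duong \cite{CD03}. For smooth data, the $O(\e)$ rate by the maximum principle is classical \cite{BLP78,OSY92}. What appears to be new is the way these are combined in Sections \ref{sec.5} and \ref{sec.6}. The only regularity results we quote concern nondegenerate equations without rapid oscillation, and they are stated in Section \ref{sec.3}.

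Section \ref{sec.2} sets up the weighted spaces, and Section \ref{sec.3} treats a single cell. Section \ref{sec.4} contains the one identity from homogenization that we need. Theorems \ref{thm2} and \ref{thm1}(ii) are proved in Section \ref{sec.5}, and Theorem \ref{thm1}(i) in Section \ref{sec.6}, which ends with a remark on the strength of \eqref{H}.

\section{Weighted Sobolev spaces}\label{sec.2}

From now on $\Omega$ is $C^1$ or convex. We regard it as a subset of the torus $\Pi=\R^d/(n\e\Z^d)$, where the integer $n$ is chosen so that $R\le n\e\le R+1$, with $R=10(1+\diam\Omega)$. The torus is tiled by the \emph{cells} $Q=\e(z+\overline Y)$, $z\in\Z^d$, and $kQ$ is the concentric open cube of side $k\e$. Integrals and norms are over $\Pi$ unless indicated otherwise. An expression that is undefined on the holes is taken to be zero there, and data given on $\Omega_\e$ are extended by zero. Put
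\[
\delta(x)=\dist(x,\partial\Omega),\qquad \Sigma_t=\{\delta\le t\},\qquad Dv=\phi_\e\nabla v,\qquad a(u,v)=\int A_\e Du\cdot Dv,
\]
and, for $1<s<\infty$,
\[
X^s=\{v\in W^{1,s}_{\rm loc}(\Pi\setminus T_\e):Dv\in L^s\},\qquad X^s_0=\{v\in X^s:v=0\text{ outside }\Omega\}.
\]

Fix $0<\kappa<c_0/4$ so small that normal coordinates are valid within distance $2\kappa$ of $\partial T$. The \emph{collar} of a hole $\tau$ is $N_\tau=\{0<\dist(\cdot,\tau)<\kappa\e\}$. The sets $\tau\cup N_\tau$ are disjoint, and they stay away from $\partial\Omega$ and from the faces of the cells. Fix a smooth periodic function $0\le\zeta\le1$ that equals $1$ where $\dist(\cdot,T_1)\le\kappa/2$ and $0$ where $\dist(\cdot,T_1)\ge3\kappa/4$.

\begin{lemma}\label{lem.P}
Let $B$ be a collar or a set $3Q\setminus T_\e$. If $v\in W^{1,s}_{\rm loc}(B)$ and $Dv\in L^s(B)$, then $v\in L^s(B)$ and
\[
\Big\|v-\fint_Bv\Big\|_{L^s(B)}\le C\e\|Dv\|_{L^s(B)}.
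\]
\end{lemma}

\begin{proof}
Rescale to $\e=1$. The set $B'=B\cap\{\dist(\cdot,T_1)>\kappa/2\}$ is a connected Lipschitz domain on which $\phi\approx1$. Hence $\|v-c\|_{L^s(B')}\le C\|Dv\|_{L^s(B)}$ for some constant $c$. Hardy's inequality $\|h\|_{L^s(0,\infty)}\le s\|th'\|_{L^s(0,\infty)}$ holds whenever $h(t)$ vanishes for large $t$. Applied along the normals to the holes, it gives
\[
\|\zeta(v-c)\|_{L^s(B)}\le C\|Dv\|_{L^s(B)}+C\|v-c\|_{L^s(B')}.
\]
Thus $\|v-c\|_{L^s(B)}\le C\|Dv\|_{L^s(B)}$, and $c$ may be replaced by the mean.
\end{proof}

In particular $X^s\subset L^s$. Let $\theta_r$ be a cutoff equal to $0$ within distance $r$ of $T_\e$ and to $1$ beyond distance $2r$. As $r\to0$, $D\theta_r$ stays bounded and the measure of its support tends to zero. So $\theta_rv\to v$ in the norm $\|v\|_s+\|Dv\|_s$. It follows that $C_0^\infty(\Pi\setminus T_\e)$ is dense in $X^s$, that $C_0^\infty(\Omega_\e)$ is dense in $X_0^s$, and that $\phi_\e v$ is a $W^{1,s}$ function with zero trace on the holes.

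To fill the holes, define
\[
Ev=(1-\zeta_\e)v+\zeta_\e\fint_{N_\tau}v\quad\text{on each }\tau\cup N_\tau,\qquad Ev=v\quad\text{elsewhere}.
\]
Then $E$ maps $X^s$ to $W^{1,s}(\Pi)$ and $X_0^s$ to $W_0^{1,s}(\Omega)$. Lemma \ref{lem.P} gives, for every cell,
\begin{equation}\label{E}
\|\cD v\|_{L^s(Q)}\le C\|Dv\|_{L^s(Q)},\qquad\text{where }\ \cD v:=\big(Dv,\ \nabla Ev,\ \e^{-1}(v-Ev)\big).
\end{equation}

\begin{lemma}\label{lem.S}
For $v\in X_0^s$ and $t\ge\e$,
\begin{equation}\label{layer}
\|v\|_{L^s(\Sigma_t)}+\|Ev\|_{L^s(\Sigma_t)}\le Ct\|Dv\|_{L^s(\Sigma_{Ct})}.
\end{equation}
In particular $\|v\|_s\le C\|Dv\|_s$. If $s<d$, then also $\|\phi_\e v\|_{s^*}\le C\|Dv\|_s$.
\end{lemma}

\begin{proof}
Since $\Omega$ is Lipschitz and $Ev\in W_0^{1,s}(\Omega)$, the usual Poincar\'e inequality gives $\|Ev\|_{L^s(\Sigma_t)}\le Ct\|\nabla Ev\|_{L^s(\Sigma_{Ct})}$. Together with \eqref{E}, this proves \eqref{layer}. For the last claim, apply Sobolev's inequality to $Ev$ and to $\phi_\e(v-Ev)$. Both belong to $W_0^{1,s}(\Omega)$ and have gradients bounded by $C|\cD v|$.
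\end{proof}

Thus $X_0^s$ is a reflexive Banach space with norm $\|Dv\|_s$. It is the space $W^{1,s}_{\phi_\e,0}(\Omega_\e)$ of \cite{SZ}, and $X_0^2$ is the energy space. By the Hahn--Banach theorem, a linear functional with $|\ell(v)|\le M\|Dv\|_{L^{s'}(B)}$ can be written as
\begin{equation}\label{HB}
\ell(v)=\int g\cdot Dv,\qquad \|g\|_s\le M,\qquad g=0\text{ outside }B.
\end{equation}

We also use the Steklov average $S\psi(x)=\fint_{x+\e Y}\psi$. It commutes with $\nabla$, sends $\e Y$-periodic functions to constants, and satisfies $\|S\psi\|_{L^s(Q)}\le\|\psi\|_{L^s(3Q)}$. For continuous $\psi$, the quantity $\e\partial_iS\psi(x)$ is a difference of means over two opposite faces of $x+\e Y$, so
\begin{equation}\label{osc}
|S\psi(x)-\psi(x)|+\e|\nabla S\psi(x)|\le C\osc_{x+\e Y}\psi .
\end{equation}

\section{Regularity at small scales}\label{sec.3}

We take the following classical estimates as known. See \cite{B05,F93,JLW10} for the $W^{1,s}$ estimates and \cite[Section 8.11 and Chapter 9]{GT} for the others. The matrix $\mathcal A$ is symmetric, H\"older continuous and uniformly elliptic, and $L=-\dv(\mathcal A\nabla)$.

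\begin{itemize}
\item[(C1)] Let $B$ be a ball and $O$ a domain. Suppose $U\in H^1(O\cap2B)$ vanishes on $\partial O\cap2B$ and $LU=h$ in $O\cap 2B$. If $O$ is $C^1$ or convex and $2\le s<\infty$, then
\[
\|U\|_{W^{1,s}(O\cap B)}\le C\big\{\|U\|_{L^2(O\cap2B)}+\|h\|_{W^{-1,s}(O\cap2B)}\big\}.
\]
If $O$ is $C^{1,\alpha}$ and $s>d$, then
\[
\|U\|_{W^{1,\infty}(O\cap B)}\le C\big\{\|U\|_{L^2(O\cap2B)}+\|h\|_{L^s(O\cap2B)}\big\}.
\]
For balls of a fixed small radius, $C$ depends on $O$ only through the local character of $\partial O$. It is therefore uniform for $O=\e^{-1}\Omega$.

\item[(C2)] Let $\mathcal A$ be constant. If $U\in H_0^1(\Omega)$, $LU=\dv g$ and $2\le s<\infty$, then $\|\nabla U\|_s\le C\|g\|_s$. If $\Omega$ is $C^{1,\beta}$ with $0<\beta<1$, and $U\in H^1(\Omega)$ solves $LU=0$, then $\|U\|_{C^{1,\beta}(\overline\Omega)}\le C\|U\|_{C^{1,\beta}(\partial\Omega)}$.

\item[(C3)] Let $\mathcal A$ be constant. On the torus, $\|\nabla^2\psi\|_s\le C\|L\psi\|_s$ for $1<s<\infty$.
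\end{itemize}

\begin{lemma}\label{lem.cell}
Let $Q$ be a cell, let $O$ be $\Omega$ or the whole space, and let $c\in\R$. Suppose $u\in H^1_{\rm loc}(3Q\setminus T_\e)$, $Du\in L^2(3Q)$ and $u=0$ outside $O$. The equations below are assumed in $(3Q\cap O)\setminus T_\e$, in the sense of distributions.
\begin{itemize}
\item[(i)] If $\cL_\e u=-\dv(\phi_\e g)$ and $2\le p<\infty$, then
\[
\Big(\fint_Q|Du|^p\Big)^{1/p}\le\frac C\e\Big(\fint_{3Q}|u-c|^2\Big)^{1/2}+C\Big(\fint_{3Q}|g|^p\Big)^{1/p}.
\]
\item[(ii)] If $\cL_\e u=\phi_\e f$, $p>d$, and $\partial O$ is $C^{1,\alpha}$ or empty, then
\[
\sup_Q\Big(|Du|+\frac{|u-c|}\e\Big)\le\frac C\e\Big(\fint_{3Q}|u-c|^2\Big)^{1/2}+C\e\Big(\fint_{3Q}|f|^p\Big)^{1/p}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Rescale to $\e=1$. We shall use the equation only in $2Q$, and we may assume $c=0$. Indeed, if $2Q\subset O$, replace $u$ by $u-c$. Otherwise $u$ vanishes on a fixed proportion of $3Q\setminus T_1$, because $\Omega$ is Lipschitz and satisfies \eqref{H}; hence $|c|\le C\|u-c\|_{L^2(3Q)}$.

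At distance at least $\kappa/2$ from the holes, both claims follow from (C1) with $\mathcal A=\phi^2A$. It remains to consider a hole $\tau\subset Q\cap O$. Write $N(t)=\{0<\dist(\cdot,\tau)<t\}$ for $\kappa/2\le t\le\kappa$. The function $U=\phi u$ lies in $H^1(N(\kappa))$ and vanishes on $\partial\tau$. For $\varphi\in C_0^\infty(N(\kappa))$, the symmetry of $A$ gives
\[
A\nabla U\cdot\nabla\varphi=A\nabla\phi\cdot\nabla(u\varphi)+\phi^2A\nabla u\cdot\nabla(\varphi/\phi).
\]
Therefore
\begin{equation}\label{U}
-\dv(A\nabla U)=Vu+h\quad\text{in }N(\kappa),\qquad h=\phi^{-1}\cL_1u .
\end{equation}

If $\varphi$ vanishes on $\partial\tau$ and $1<s\le\infty$, Hardy's inequality along the normals gives $\|\varphi/\phi\|_{L^s(N(t))}\le C\|\nabla\varphi\|_{L^s(N(t))}$. We use this twice. First, since $Du=\nabla U-u\nabla\phi$,
\begin{equation}\label{uU}
\|u\|_{L^s(N(t))}+\|Du\|_{L^s(N(t))}\le C\|\nabla U\|_{L^s(N(t))}.
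\end{equation}
Second, in case (i) we have $\langle h,\varphi\rangle=\int g\cdot(\nabla\varphi-\varphi\nabla\phi/\phi)$, so $\|h\|_{W^{-1,p}(N(\kappa))}\le C\|g\|_{L^p(Q)}$. In case (ii) we have $h=f$, and $L^p\subset W^{-1,s}$ for every $s<\infty$.

Let $2\le r\le s<\infty$ and $\frac1r-\frac1s\le\frac1d-\frac1{p_0}$. By \eqref{phi} and the H\"older and Sobolev inequalities, $\|Vu\|_{W^{-1,s}(N(t))}\le C\|u\|_{L^r(N(t))}$. Thus (C1), \eqref{U} and \eqref{uU} give, for $t'<t$,
\[
\|u\|_{L^s(N(t'))}+\|Du\|_{L^s(N(t'))}\le C\big\{\|u\|_{L^r(N(t))}+\|h\|_{W^{-1,s}(N(t))}\big\}.
\]
Start from $r=2$ and $t=\kappa$. Since $p_0>d$, finitely many applications reach $s=p$ on $N(3\kappa/4)$, which proves (i). In case (ii), continue until $\frac1s+\frac1{p_0}<\frac1d$. Then $Vu+f$ is controlled in a Lebesgue space with exponent greater than $d$. The second part of (C1), and \eqref{uU} with $s=\infty$, finish the proof.
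\end{proof}

\section{Homogenization}\label{sec.4}

\subsection{Correctors}
Repeated indices are summed. By Lemma \ref{lem.P} and the Lax--Milgram theorem, there are periodic functions $\chi_j$ with $\phi\nabla\chi_j\in L^2(Y)$ such that the fluxes
\[
b_j=\phi^2A(e_j+\nabla\chi_j)
\]
satisfy $\int_Yb_j\cdot\nabla v=0$ for all periodic $v$ with $\phi\nabla v\in L^2(Y)$. In particular $\dv b_j=0$ in $\R^d$. Lemma \ref{lem.cell}(ii), applied to $y_j+\chi_j$, shows that $\chi_j$ and $\phi\nabla\chi_j$ are bounded. Hence $|b_j|\le C\phi$ and, by density,
\begin{equation}\label{divb}
\int(b_j)_\e\cdot\nabla v=0\qquad\text{for all }v\in X^2.
\end{equation}

Define $\widehat Ae_j=\int_Yb_j$. Then $\widehat Ae_j\cdot e_i=\int_Y\phi^2A(e_j+\nabla\chi_j)\cdot(e_i+\nabla\chi_i)$, so $\widehat A$ is symmetric. It is positive definite, because $\xi\cdot(y+\chi)$ can be constant on the connected set $\R^d\setminus T_1$ only if $\xi=0$. Put
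\[
\cL_0=-\dv(\widehat A\nabla),\qquad a_0(u,v)=\int\widehat A\nabla u\cdot\nabla v .
\]
Let $\Theta_j$ be a periodic vector field with $\Delta\Theta_j=b_j-\widehat Ae_j$. It is $C^1$ by (C3). Its divergence is harmonic with mean zero, and so vanishes. The matrices $\Phi_j^{ik}=\partial_k\Theta_j^i-\partial_i\Theta_j^k$ are thus bounded and skew-symmetric, and $\partial_k\Phi_j^{ik}=(b_j-\widehat Ae_j)^i$.

\subsection{A first-order identity}

\begin{lemma}\label{lem.id}
Let $\psi\in H^1(\Pi)$ and $\xi\in H^1(\Pi)^d$. There is a function $G$ with values in $\R^{2d+1}$ such that $|G|\le C(|\nabla\psi-\xi|+\e|\nabla\xi|)$ and
\[
a(\psi+\e\chi_\e\cdot\xi,\,v)-a_0(\psi,\tilde v)=\int G\cdot\big(Dv,\ \nabla\tilde v,\ \e^{-1}(v-\tilde v)\big)
\]
for all $v\in X^2$ and $\tilde v\in H^1(\Pi)$. For $\tilde v=Ev$ the right side is $\int G\cdot\cD v$.
\end{lemma}

\begin{proof}
We verify the identity for
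\[
G=\Big(\phi_\e A_\e\big(\nabla\psi-\xi+\e(\chi_j)_\e\nabla\xi_j\big),\ \ \widehat A(\xi-\nabla\psi)-\e(\Phi_j)_\e\nabla\xi_j,\ \ -\e(b_j)_\e\cdot\nabla\xi_j\Big).
\]
By density we may assume that $\xi$ and $\tilde v$ are smooth. Denote the first entry of $G$ by $G'$. The product rule, \eqref{divb} applied to $\xi_j(v-\tilde v)$, and the skew-symmetry of $\Phi_j$ give, in turn,
\begin{align*}
a(\psi+\e\chi_\e\cdot\xi,v)&=\int G'\cdot Dv+\int\xi_j(b_j)_\e\cdot\nabla v,\\
\int\xi_j(b_j)_\e\cdot\nabla v&=\int\xi_j(b_j)_\e\cdot\nabla\tilde v-\int(v-\tilde v)(b_j)_\e\cdot\nabla\xi_j,\\
\int\xi_j(b_j)_\e\cdot\nabla\tilde v&=\int\widehat A\xi\cdot\nabla\tilde v-\e\int(\Phi_j)_\e\nabla\xi_j\cdot\nabla\tilde v .
\end{align*}
Adding the three lines proves the lemma.
\end{proof}

For smooth $\psi$ we write $P\psi=\psi+\e\chi_\e\cdot\nabla\psi$. Note that
\begin{equation}\label{DP}
DP\psi=\phi_\e(e_j+\nabla\chi_j)_\e\,\partial_j\psi+O(\e|\nabla^2\psi|).
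\end{equation}
Averaging undoes this correction:
\begin{equation}\label{SEP}
\|\nabla SEP\psi-\nabla\psi\|_s\le C\e\|\nabla^2\psi\|_s .
\end{equation}
To see this, fix a cell $Q$ and write $\psi=\lambda+\rho$ in $3Q$, with $\lambda$ affine and $\|\nabla\rho\|_{L^s(3Q)}\le C\e\|\nabla^2\psi\|_{L^s(3Q)}$. The operator $E$ preserves constants and commutes with lattice translations. So $EP\lambda-\lambda$ is periodic, and $\nabla SEP\lambda=\nabla\lambda$. Also $\|\nabla SEP\rho\|_{L^s(Q)}\le C\|DP\rho\|_{L^s(3Q)}\le C\e\|\nabla^2\psi\|_{L^s(3Q)}$ by \eqref{E} and \eqref{DP}. Summing $s$-th powers over the cells gives \eqref{SEP}.

\section{$W^{1,p}$ estimates}\label{sec.5}

In the next three lemmas $2<p<\infty$ and $q=p/(p-1)$. The first one implies \eqref{key}.

\begin{lemma}\label{lem.power}
Let $X$ be $X^2$ or $X_0^2$, and let $g\in L^p$. Suppose $w\in X$ and $a(w,v)=\int g\cdot Dv$ for all $v\in X$. Then $w\in X^p$, the function $W=|w|^{\frac p2-1}w$ belongs to $X$, and
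\begin{align}
\|DW\|_2^2&\le C\int|g|^2|w|^{p-2},\label{pow1}\\
\|Dw\|_p^p&\le C\|g\|_p^p+C\e^{2-p}\|DW\|_2^2 .\label{pow2}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{lem.cell}(i), $w\in X^p\subset L^p$. Hence $|DW|^2=\frac{p^2}4|w|^{p-2}|Dw|^2$ is integrable, and $W\in X$. Test the equation with $\min(|w|,k)^{p-2}w$ and let $k\to\infty$. Dominated convergence gives
\[
\int|w|^{p-2}A_\e Dw\cdot Dw=\int|w|^{p-2}g\cdot Dw,
\]
and \eqref{pow1} follows from the Cauchy--Schwarz inequality.

Given a cell $Q$, let $\overline W$ be the mean of $W$ over $3Q\setminus T_\e$, and define $c$ by $|c|^{\frac p2-1}c=\overline W$. The inverse of $t\mapsto|t|^{\frac p2-1}t$ is H\"older continuous on $\R$ with exponent $2/p$. So $|w-c|^p\le C|W-\overline W|^2$, and Lemma \ref{lem.P} yields
\[
\int_{3Q}|w-c|^p\le C\e^2\int_{3Q}|DW|^2 .
\]
On the other hand, Lemma \ref{lem.cell}(i) and H\"older's inequality give
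\[
\int_Q|Dw|^p\le C\e^{-p}\int_{3Q}|w-c|^p+C\int_{3Q}|g|^p .
\]
Combining the two and summing over the cells, we obtain \eqref{pow2}.
\end{proof}

We apply this to two kinds of sources: those that live near $\partial\Omega$, and those that nearly annihilate the corrected functions $P\psi$.

\begin{lemma}\label{lem.bl}
Let $K\ge1$. Suppose $w\in X_0^2$ and $|a(w,v)|\le\|Dv\|_{L^q(\Sigma_{K\e})}$ for all $v\in X_0^2$. Then $\|Dw\|_p\le C_K$.
\end{lemma}

\begin{proof}
By \eqref{HB}, Lemma \ref{lem.power} applies with $\|g\|_p\le1$ and $g=0$ outside $\Sigma_{K\e}$. From \eqref{pow1}, H\"older's inequality and \eqref{layer},
\[
\|DW\|_2^2\le C\Big(\int_{\Sigma_{K\e}}W^2\Big)^{1-\frac2p}\le C_K\big(\e^2\|DW\|_2^2\big)^{1-\frac2p}.
\]
Thus $\|DW\|_2^2\le C_K\e^{p-2}$, and \eqref{pow2} gives the claim.
\end{proof}

\begin{lemma}\label{lem.torus}
Let $\ell$ be a linear functional on $X^2$ such that
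\[
|\ell(v)|\le\|Dv\|_q\quad\text{for }v\in X^2,\qquad |\ell(P\psi)|\le\e\|\nabla^2\psi\|_q\quad\text{for }\psi\in C^\infty(\Pi).
\]
Then there is $w\in X^p$ with $a(w,\cdot)=\ell$ on $X^2$ and $\|Dw\|_p+\e^{-1}\|w\|_p\le C$.
\end{lemma}

\begin{proof}
Since $\ell(1)=0$, the Lax--Milgram theorem provides a solution $w\in X^2$ with $\int Ew=0$. By \eqref{HB}, Lemma \ref{lem.power} applies with $\|g\|_p\le1$. In particular $M=\|Dw\|_p$ is finite.

Given $h\in C^\infty(\Pi)$, solve $\cL_0\psi=h-\fint h$ on $\Pi$. Lemma \ref{lem.id} with $\xi=\nabla\psi$, together with \eqref{E} and (C3), gives
\[
\Big|\int h\,Ew\Big|=|a_0(\psi,Ew)|\le|\ell(P\psi)|+C\e\|\nabla^2\psi\|_q\|\cD w\|_p\le C\e(1+M)\|h\|_q .
\]
Hence $\|w\|_p\le\|Ew\|_p+C\e M\le C\e(1+M)$. Now \eqref{pow1} and \eqref{pow2} imply
\[
M^p\le C+C\big(\e^{-1}\|w\|_p\big)^{p-2}\le C+C(1+M)^{p-2}.
\]
Therefore $M\le C$, and so $\|w\|_p\le C\e$.
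\end{proof}

\begin{theorem}\label{thm.iso}
Let $1<p<\infty$ and $q=p/(p-1)$. For each $\ell\in(X_0^q)^*$ there is a unique $u\in X_0^p$ with $a(u,\cdot)=\ell$ on $X_0^q$, and $\|Du\|_p\le C\|\ell\|$.
\end{theorem}

The spaces $X_0^p$ are nested and share a dense subspace. So this solution does not depend on $p$, and it is the energy solution whenever the latter is defined.

\begin{proof}
The case $p=2$ is the Lax--Milgram theorem. The statement says that $u\mapsto a(u,\cdot)$ is an isomorphism from $X_0^p$ to $(X_0^q)^*$ with uniformly bounded inverse. Since $a$ is symmetric, taking adjoints exchanges $p$ and $q$. We may therefore assume $p>2$ and $\|\ell\|=1$, and it suffices to bound the energy solution $u$. By \eqref{HB},
\[
a(u,v)=\int g\cdot Dv\quad\text{for }v\in X_0^2,\qquad \|g\|_p\le1,\qquad g=0\text{ outside }\Omega .
\]
We split $u$ into three parts.

\emph{Step 1: the homogenized part.} Put $\hat g_j=g\cdot\phi_\e(e_j+\nabla\chi_j)_\e$. Let $u_0\in H_0^1(\Omega)$ solve $\cL_0u_0=-\dv\hat g$, extend it by zero, and set $\sigma=\hat g-\widehat A\nabla u_0$. By (C2),
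\[
\|\nabla u_0\|_p+\|\sigma\|_p\le C,\qquad \dv\sigma=0\ \text{ in }\Omega,\qquad \sigma=0\ \text{ outside }\Omega .
\]

\emph{Step 2: the oscillating part.} For $v\in X^2$ define
\[
\ell_1(v)=\int g\cdot Dv-a(u_0,v)-\int\sigma\cdot\nabla SEv .
\]
By \eqref{E}, $|\ell_1(v)|\le C\|Dv\|_q$. For $v=P\psi$, the three terms are
\[
\int\hat g\cdot\nabla\psi,\qquad \int\widehat A\nabla u_0\cdot\nabla\psi,\qquad \int\sigma\cdot\nabla\psi,
\]
each up to an error of at most $C\e\|\nabla^2\psi\|_q$. This follows, respectively, from \eqref{DP}, from Lemma \ref{lem.id} with $\xi=\nabla\psi$ and $v=\tilde v=u_0$, and from \eqref{SEP}. The main terms cancel by the definition of $\sigma$. Lemma \ref{lem.torus} therefore gives $w\in X^p$ with
\[
a(w,\cdot)=\ell_1,\qquad \|Dw\|_p+\e^{-1}\|w\|_p\le C .
\]
Let $\eta=\min(1,\delta/\e)$ in $\Omega$ and $\eta=0$ elsewhere. Then $\eta w\in X_0^p$ and $\|D(\eta w)\|_p\le C$.

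\emph{Step 3: the boundary layer.} Let $z=u-u_0-\eta w\in X_0^2$, and let $v\in X_0^2$. By the definition of $\ell_1$, we have $a(u-u_0-w,v)=\int\sigma\cdot\nabla SEv$. Also $\int\sigma\cdot\nabla(\eta SEv)=0$, because $\eta SEv\in H_0^1(\Omega)$. Hence
\[
a(z,v)=\int\sigma\cdot\nabla\big((1-\eta)SEv\big)+a\big((1-\eta)w,v\big).
\]
Both integrands vanish outside $\Omega\cap\Sigma_\e$. By \eqref{E} and \eqref{layer}, for a fixed $K$,
\begin{align*}
|a(z,v)|&\le C\big\{\|\nabla Ev\|_{L^q(\Sigma_{C\e})}+\e^{-1}\|Ev\|_{L^q(\Sigma_{C\e})}+\|Dv\|_{L^q(\Sigma_\e)}\big\}\\
&\le C\|Dv\|_{L^q(\Sigma_{K\e})}.
\end{align*}
Lemma \ref{lem.bl} gives $\|Dz\|_p\le C$. Since $u=u_0+\eta w+z$, we conclude that $\|Du\|_p\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Here $\ell(v)=-\int f\cdot Dv+\int Fv$. By Lemma \ref{lem.S}, its norm in $(X_0^{p'})^*$ is at most $\|f\|_p+C\|F\|_p$. Apply Theorem \ref{thm.iso}.
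\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(ii)]
Let $s=(p^*)'$, so that $1<s<d$ and $s^*=p'$. By Lemma \ref{lem.S},
\[
\Big|\int\phi_\e fv\Big|\le\|f\|_p\|\phi_\e v\|_{s^*}\le C\|f\|_p\|Dv\|_s .
\]
Apply Theorem \ref{thm.iso} with the exponent $p^*$.
\end{proof}

\section{Lipschitz estimates}\label{sec.6}

In view of Lemma \ref{lem.cell}(ii), it is enough to approximate $u_\e$ by a Lipschitz function, with error $O(\e)$ in the norm
\[
[w]=\max_Q\Big(\fint_Q|w|^2\Big)^{1/2}.
\]

\begin{lemma}\label{lem.max}
Let $d<s<\infty$ and $t\ge\e$, and let $G\in L^s$ vanish outside $\Sigma_t$. Let $w\in X_0^2$ solve $a(w,v)=\int G\cdot\cD v$ for all $v\in X_0^2$. Then $[w]\le Ct^{1-d/s}\|G\|_s$.
\end{lemma}

\begin{proof}
By \eqref{E} and Theorem \ref{thm.iso}, $\|\cD w\|_s\le C\|G\|_s$. Let $\mathcal K$ be the union of the cells that meet $\Sigma_t$. Since $Ew\in W_0^{1,s}(\Omega)$, Morrey's inequality gives
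\[
m:=\max_{\mathcal K}|Ew|\le Ct^{1-d/s}\|G\|_s .
\]
For a cell $Q\subset\mathcal K$, writing $w=Ew+(w-Ew)$, we get $(\fint_Q|w|^2)^{1/2}\le m+\e^{1-d/s}\|\cD w\|_s$. This is the required bound.

Near the faces of the cells $w=Ew$, so $|w|\le m$ on $\partial\mathcal K$. Hence the function $v$, equal to $(\pm w-m)_+$ outside $\mathcal K$ and to $0$ on $\mathcal K$, belongs to $X_0^2$. As $\cD v=0$ on $\mathcal K$, we have $a(v,v)=\pm a(w,v)=0$. Thus $v=0$, that is, $|w|\le m$ on all remaining cells.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(i)]
We may assume $p<\infty$ and $\|f\|_p=1$. Put $\beta=\min(\alpha,1-d/p)$. Let $u_0\in H_0^1(\Omega)$ solve $\cL_0u_0=\phi_\e f$, and extend it by zero.

\emph{Step 1: the homogenized solution.} Extend $\phi_\e f$ by a constant outside $\Omega$ so that it has mean zero. Then (C3) gives $u_1$ with $\cL_0u_1=\phi_\e f$ in $\Omega$ and
\[
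\|u_1\|_{C^{1,\beta}(\Pi)}\le C\|u_1\|_{W^{2,p}(\Pi)}\le C .
\]
The function $h=u_0-u_1$ solves $\cL_0h=0$ in $\Omega$, so $\|h\|_{C^{1,\beta}(\overline\Omega)}\le C$ by (C2). In particular $\|\nabla u_0\|_\infty\le C$. Interior estimates for $\nabla h-\nabla h(x)$ give $|\nabla^2h(x)|\le C\delta(x)^{\beta-1}$.

Let $H$ be an extension of $\nabla h$ to $\Pi$ with $\|H\|_{C^\beta}\le C$, and set $\xi=\nabla u_1+SH$. For $x\in\Omega$, the oscillation of $H$ on $x+\e Y$ is at most $C\e(\e+\delta(x))^{\beta-1}$. Indeed, use the H\"older bound if $\delta(x)\le d\e$, and the bound on $\nabla^2h$ otherwise. Thus $\xi\in H^1(\Pi)^d$, $|\xi|\le C$ and, by \eqref{osc},
\[
|\nabla u_0-\xi|+\e|\nabla\xi|\le\e|\nabla^2u_1|+C\e(\e+\delta)^{\beta-1}\qquad\text{in }\Omega .
\]

\emph{Step 2: the error.} Let $w=u_\e-u_0-\e\chi_\e\cdot\xi\in X^2$. For $v\in X_0^2$ we have
\[
a(u_\e,v)-a_0(u_0,Ev)=\int\phi_\e f\,(v-Ev),
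\]
and $\cD v=0$ outside $\Omega$. Lemma \ref{lem.id} therefore gives $a(w,v)=\int G\cdot\cD v$, where $G=0$ outside $\Omega$ and
\[
|G|\le C\e\big(|f|+|\nabla^2u_1|\big)+C\e(\e+\delta)^{\beta-1}.
\]
Split $G$ according to these two terms, and cut the second part along the sets $\{t_k/2\le\e+\delta<t_k\}$, where $t_k=2^k\e$ and $k\ge1$. This yields a finite sum $G=G_0+\sum_{k\ge1}G_k$, with $t_k\le C$ and
\[
\|G_0\|_p\le C\e,\qquad |G_k|\le C\e\,t_k^{\beta-1},\qquad G_k=0\text{ outside }\Sigma_{t_k}.
\]
Let $w_k\in X_0^2$ be the solution with source $G_k$, as in Lemma \ref{lem.max}. Apply that lemma with $s=p$ and $t=R$ for $k=0$, and with $s=2d/\beta$ and $t=t_k$ for $k\ge1$. We obtain
\[
\sum_{k\ge0}[w_k]\le C\e+C\e\sum_{k\ge1}t_k^{\beta/2}\le C\e .
\]
The remainder $\tilde w=w-\sum_{k\ge0}w_k$ satisfies $a(\tilde w,\cdot)=0$ on $X_0^2$. Outside $\Omega$ we have $|\tilde w|=\e|\chi_\e\cdot\xi|\le C_1\e$. Testing with $(\pm\tilde w-C_1\e)_+\in X_0^2$ shows that $|\tilde w|\le C_1\e$ everywhere. Consequently $[u_\e-u_0]\le C\e$.

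\emph{Step 3: conclusion.} Let $Q$ be a cell, and let $c$ be the value of $u_0$ at its center. Since $\|\nabla u_0\|_\infty\le C$, Step 2 gives $(\fint_{3Q}|u_\e-c|^2)^{1/2}\le C\e$. By Lemma \ref{lem.cell}(ii),
\[
\sup_Q|\phi_\e\nabla u_\e|\le C+C\e^{1-d/p}\|f\|_p\le C. \qedhere
\]
\end{proof}

\begin{remark}
Condition \eqref{H} can hold for arbitrarily small $\e$ when $\Omega$ is a box, but not when $\Omega$ is a fixed $C^1$ domain and $T\neq\emptyset$. To see this, take a point of $\partial\Omega$ whose normal $\nu$ is not parallel to any nonzero integer vector, and a ball $B(y_0,3\rho)\subset T$. The hyperplane $\nu^\perp$ is dense modulo $\Z^d$. So every disc parallel to it, of a fixed large radius, meets $B(y_0,\rho)+\Z^d$. For small $\e$ one such disc lies within distance $\rho$ of $\e^{-1}\partial\Omega$, and \eqref{H} fails. For $C^1$ domains one could therefore obtain the theorems from the small-scale Lemma \ref{lem.cell}, the energy estimate and duality.

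Our proofs do not use this observation, or any lower bound on $\e$. In particular they remain valid for $T=\emptyset$ and $\phi\equiv1$, where $E$ is the identity and \eqref{H} is void. In that case they give the known uniform $W^{1,p}$ and Lipschitz estimates for scalar symmetric operators with zero Dirichlet data, for all $0<\e<1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS16} S. N. Armstrong and C. K. Smart, \emph{Quantitative stochastic homogenization of convex integral functionals}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 423--481.

\bibitem{AL87} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987), 803--847.

\bibitem{AL91} M. Avellaneda and F.-H. Lin, \emph{$L^p$ bounds on singular integrals in homogenization}, Comm. Pure Appl. Math. 44 (1991), 897--910.

\bibitem{BLP78} A. Bensoussan, J.-L. Lions and G. Papanicolaou, \emph{Asymptotic Analysis for Periodic Structures}, North-Holland, 1978.

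\bibitem{BS88} H. P. Boas and E. J. Straube, \emph{Integral inequalities of Hardy and Poincar\'e type}, Proc. Amer. Math. Soc. 103 (1988), 172--176.

\bibitem{B05} S.-S. Byun, \emph{Elliptic equations with BMO coefficients in Lipschitz domains}, Trans. Amer. Math. Soc. 357 (2005), 1025--1046.

\bibitem{CP98} L. A. Caffarelli and I. Peral, \emph{On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. 51 (1998), 1--21.

\bibitem{CD03} T. Coulhon and X. T. Duong, \emph{Riesz transform and related inequalities on noncompact Riemannian manifolds}, Comm. Pure Appl. Math. 56 (2003), 1728--1751.

\bibitem{F93} S. J. Fromm, \emph{Potential space estimates for Green potentials in convex domains}, Proc. Amer. Math. Soc. 119 (1993), 225--233.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

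\bibitem{G06} G. Griso, \emph{Interior error estimate for periodic homogenization}, Anal. Appl. 4 (2006), 61--79.

\bibitem{JLW10} H. Jia, D. Li and L. Wang, \emph{Global regularity for divergence form elliptic equations on quasiconvex domains}, J. Differential Equations 249 (2010), 3132--3147.

\bibitem{M60} J. Moser, \emph{A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations}, Comm. Pure Appl. Math. 13 (1960), 457--468.

\bibitem{OSY92} O. A. Ole\u{\i}nik, A. S. Shamaev and G. A. Yosifian, \emph{Mathematical Problems in Elasticity and Homogenization}, North-Holland, 1992.

\bibitem{S17} Z. Shen, \emph{Boundary estimates in elliptic homogenization}, Anal. PDE 10 (2017), 653--694.

\bibitem{S18} Z. Shen, \emph{Periodic Homogenization of Elliptic Systems}, Birkh\"auser, 2018.

\bibitem{SZ} Z. Shen and J. Zhuge, \emph{Uniform regularity for degenerate elliptic equations in perforated domains}, arXiv:2311.10258.

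\bibitem{SZ2} Z. Shen and J. Zhuge, \emph{Convergence rates of eigenvalue problems in perforated domains: the case of small volume}, arXiv:2408.14278.

\bibitem{Su13} T. A. Suslina, \emph{Homogenization of the Dirichlet problem for elliptic systems: $L_2$-operator error estimates}, Mathematika 59 (2013), 463--476.

\bibitem{V81} M. Vanninathan, \emph{Homogenization of eigenvalue problems in perforated domains}, Proc. Indian Acad. Sci. Math. Sci. 90 (1981), 239--271.

\bibitem{ZP05} V. V. Zhikov and S. E. Pastukhova, \emph{On operator estimates for some problems in homogenization theory}, Russ. J. Math. Phys. 12 (2005), 515--524.

\end{thebibliography}

\end{document}
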